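# Very strong interference with a cognitive relay is degraded: a short proof of the capacity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rini, Tuninetti, Devroye and Goldsmith determined the capacity region of the interference channel with a cognitive relay in "very strong interference". The known converses compare the two receivers over a whole block, by Csiszár's sum identity or by induction. We show that no such comparison is needed. The two hypotheses of the theorem force the channel to be degraded: given its own source's symbol, receiver 1 can simulate receiver 2 exactly. This follows from one Taylor expansion for a single channel use, and the converse is then that of a multiple-access channel. The proof is self-contained and does not require finite alphabets.

## 1. The theorem

A memoryless channel has input $X=(X_1,X_2,X_c)$. Its outputs are $Y$ at receiver 1 and $Z$ at receiver 2, called $Y_1$ and $Y_2$ in [1]. The alphabets are standard Borel spaces; no idea is lost by thinking of them as finite.

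The messages $W=(W_1,W_2)$ are independent, and $W_k$ is uniform on $\lceil 2^{nR_k}\rceil$ values. The two sources and the relay send the length-$n$ blocks $X_1^n(W_1)$, $X_2^n(W_2)$ and $X_c^n(W_1,W_2)$. Receiver $k$ must decode $W_k$. The capacity region is the closure of the set of rate pairs for which both error probabilities can tend to zero. We write $X[t],Y[t],Z[t]$ for the symbols at time $t$.

**Theorem** ([1, Theorem 3]). *Suppose that every input law with $X_1,X_2$ independent satisfies*

$$I(X;Z\mid X_1)\le I(X;Y\mid X_1),\tag{A}$$

$$I(X;Y)\le I(X;Z).\tag{B}$$

*Then the capacity region is the closure of the set of nonnegative pairs with*

$$R_1\le I(X;Y\mid X_2,Q),\qquad R_2\le I(X;Z\mid X_1,Q),\qquad R_1+R_2\le I(X;Y\mid Q)\tag{1}$$

*for some law $P_QP_{X_1|Q}P_{X_2|Q}P_{X_c|X_1,X_2,Q}$.*

Here (A), (B) and (1) are (5), (10) and (7) of [1]. For finite alphabets the closure is redundant, since the three bounds range over the convex hull of a compact subset of $\mathbb R^3$.

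### Known proofs

The difficulty is the sum-rate converse, because receiver 1 is not required to decode $W_2$. Two routes are known.

* **An outer bound with auxiliary variables.** The proof in [1] derives a general outer bound from Csiszár's sum identity. It then extends (A) to hold conditionally on an auxiliary variable, and uses this to eliminate that variable. The journal version [2] also starts from such a bound, with three auxiliary variables.
* **An $n$-letter version of (A).** Costa and El Gamal [3] proved such an inequality by induction for the ordinary interference channel. Farsani [4, Lemmas 1 and 3] gave a simpler and more general proof, from the conditional extension and Csiszár's identity. His version applies to the present channel. Combined with Fano's inequality, it is the simplest route we know in the literature.

### What is new

Both routes use only (A) in the converse. We use (B) as well, and prove that **(A) and (B) together make $Z$ a stochastically degraded version of $Y$, given $X_1$**, on every finite set of inputs.

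Sato's argument for the Gaussian interference channel [5] then applies to every channel in the theorem: receiver 1 decodes its own message, simulates the other receiver, and decodes the other message. This removes the auxiliary-variable outer bound, the conditional extension of (A), Csiszár's identity and the $n$-letter comparison.

It also gives a stronger conclusion. For every code of every length, receiver 1 can decode both messages, with error probability at most the sum of the two original error probabilities.

Sections 2–4 are the whole proof. They use only basic properties of mutual information, Fano's inequality, the law of large numbers, and the fact that a characteristic function determines a law.

Some ingredients are old. For the cognitive interference channel, it was already known that the analogous hypotheses force an equality of mutual informations; see [6, Section IV] and its references. That the law of the likelihood-ratio vector determines a channel up to simulation is due to Blackwell [7]. We know no reference for the lemma below, which connects these two facts. Section 4 is standard superposition coding with Shannon's threshold decoder [8].

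## 2. Receiver 1 can simulate receiver 2

A constant $X_1$ is independent of $X_2$, and conditioning on it does nothing. In that case (A) and (B) are opposite inequalities, so

$$I(X;Y)=I(X;Z)\quad\text{for every input law with }X_1\text{ constant}.\tag{2}$$

**Lemma.** *Let $S$ be a finite set of inputs such that $I(X;Y)=I(X;Z)$ for every law on $S$. Then there is a single random map $K$ such that, for every input $x\in S$, the variable $K(Y)$ has the same law as $Z$.*

The idea is that the Taylor coefficients of mutual information are the moments of the likelihood ratio.

*Proof.* Let $u$ be the uniform law on $S$, and let $\mu,\nu$ be the resulting laws of $Y,Z$. Define vectors $L,M\in\mathbb R^S$ by

$$L_x(y)=\frac{P_{Y|X}(y|x)}{\mu(y)},\qquad M_x(z)=\frac{P_{Z|X}(z|x)}{\nu(z)}.$$

For general output alphabets, read these ratios as densities. Their entries lie in $[0,|S|]$, and $u\cdot L=u\cdot M=1$.

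Put $\varphi(a)=a\ln a$. Under an input law $p$ on $S$, the output $Y$ has density $p\cdot L$ with respect to $\mu$. Hence, in nats,

$$I(X;Y)=\sum_x p_x\,\mathbb E_\mu\varphi(L_x)-\mathbb E_\mu\varphi(p\cdot L).$$

Take $p=u+sd$, where $\sum_xd_x=0$ and $s$ is small, so that $p\cdot L=1+s\,d\cdot L$. Since $L$ is bounded, we may expand $\varphi$ at $1$ and integrate term by term:

$$I(X;Y)=(\text{affine in }s)-\sum_{k\ge2}\frac{(-s)^k}{k(k-1)}\,\mathbb E_\mu(d\cdot L)^k .$$

The same formula holds for $Z$ and $M$. Comparing coefficients gives $\mathbb E_\mu(d\cdot L)^k=\mathbb E_\nu(d\cdot M)^k$ for $k\ge2$. For $k=1$ both sides equal $\sum_xd_x=0$.

Summing the exponential series gives $\mathbb E_\mu e^{i\,d\cdot L}=\mathbb E_\nu e^{i\,d\cdot M}$. This extends to all $d\in\mathbb R^S$, because $u\cdot L=u\cdot M=1$. So $L$ under $\mu$ and $M$ under $\nu$ have the same law.

Let $\kappa(\cdot\mid\ell)$ be the law $\nu$ conditioned on $M=\ell$, and draw $K(y)$ from $\kappa(\cdot\mid L(y))$. For every input $x\in S$ and event $F$,

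$$\Pr(K(Y)\in F\mid x)=\mathbb E_\mu[L_x\,\kappa(F\mid L)]=\mathbb E_\nu[M_x\,\kappa(F\mid M)]=\mathbb E_\nu[M_x\mathbf 1_F]=\Pr(Z\in F\mid x).\qquad\blacksquare$$

## 3. Converse

Take a code with error probabilities $\varepsilon_1,\varepsilon_2$. It uses finitely many input triples. For each symbol $a$ used by source 1, (2) and the lemma give a map $K_a$ that works for all these triples with first coordinate $a$.

Receiver 1 decodes $W_1$ and re-encodes it to obtain $X_1^n$. It applies $K_{X_1[t]}$ to $Y[t]$, independently for each $t$, and runs receiver 2's decoder on the result.

If the true $W_1$ were used, then given $W$ the simulated block would have exactly the law of $Z^n$. The last step would therefore fail with probability $\varepsilon_2$. The actual procedure differs from this one only when $W_1$ is decoded wrongly. So **receiver 1 recovers both messages with error probability at most $\varepsilon_1+\varepsilon_2$.**

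Now let $\varepsilon_1,\varepsilon_2\to0$. Fano's inequality gives, up to $o(n)$,

$$nR_1\le I(W;Y^n\mid W_2),\qquad nR_2\le I(W;Z^n\mid W_1),\qquad n(R_1+R_2)\le I(W;Y^n).\tag{3}$$

Let $Q$ be an independent uniform time index, and put $(X,Y,Z)=(X[Q],Y[Q],Z[Q])$. Then $X_1,X_2$ are independent given $Q$. Since $X_2[t]$ is a function of $W_2$, the chain rule and memorylessness give

$$I(W;Y^n\mid W_2)\le\sum_t I(W,Y^{t-1};Y[t]\mid X_2[t])=\sum_t I(X[t];Y[t]\mid X_2[t])=nI(X;Y\mid X_2,Q).$$

The same line bounds the other two terms in (3) by $nI(X;Z\mid X_1,Q)$ and $nI(X;Y\mid Q)$. Thus (1) holds up to $o(1)$, and $(R_1,R_2)$ lies in the stated closure. $\blacksquare$

## 4. Achievability

Fix a law and rates satisfying (1). Applying (B) for each value of $Q$ shows that also $R_1+R_2\le I(X;Z\mid Q)$. These four constraints are symmetric in the two users.

Multiply both rates by a factor slightly below 1, so that every constraint with a nonzero left side is strict. This suffices because the capacity region is closed.

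**The code.** Draw the following independently, letter by letter, from the conditional laws of the fixed distribution:

* one sequence $q^n$;
* given $q^n$, a word $x_1^n(w_1)$ for each $w_1$ and a word $x_2^n(w_2)$ for each $w_2$;
* given $q^n,x_1^n(w_1),x_2^n(w_2)$, a word $x_c^n(w_1,w_2)$ for each pair.

Write $x^n(w_1,w_2)$ for the resulting block of triples. By symmetry it is enough to treat receiver 1. We may assume $R_1>0$, since otherwise it has nothing to decode.

**The test.** If $r<D(P\|P')$, there are sets $G_n$ with $P^n(G_n)\to1$ and $2^{nr}P'^n(G_n)\to0$. Indeed, choose $r<s<D(P\|P')$, and let $G_n$ be the set where the likelihood ratio of $P^n$ to $P'^n$ exceeds $2^{ns}$. Then $P'^n(G_n)\le2^{-ns}$, and $P^n(G_n)\to1$ by the law of large numbers. This includes infinite divergence, as the negative part of the log-likelihood ratio is always $P$-integrable.

Let $P$ be the law of $(Q,X,Y)$, and put

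$$P_1=P_{Q,X}P_{Y|X_2,Q},\qquad P_2=P_{Q,X}P_{Y|Q}.$$

Then $D(P\|P_1)=I(X;Y\mid X_2,Q)>R_1$ and $D(P\|P_2)=I(X;Y\mid Q)>R_1+R_2$. Let $G$ be the intersection of the two corresponding test sets.

**Decoding.** Receiver 1 outputs $w_1$ if it is the unique message such that $(q^n,x^n(w_1,w_2),Y^n)\in G$ for some $w_2$. Over the random code, this triple has law

* $P^n$ for the transmitted pair;
* $P_1^n$ if $w_1$ is wrong and $w_2$ is right;
* $P_2^n$ if both are wrong.

Other pairs have the right $w_1$ and cannot cause an error. The mean error probability is therefore at most

$$P^n(G^c)+2^{nR_1}P_1^n(G)+2^{n(R_1+R_2)}P_2^n(G)\longrightarrow0 .$$

The same holds at receiver 2, so some sequence of codes makes the sum of the two error probabilities tend to zero. This proves the theorem. $\blacksquare$

## 5. Complements

Nothing in this section is used above.

**The outer bound under (A) alone.** Theorem 2 of [1] states that (1) is an outer bound even without (B). Degradedness can then fail [4, Remark 1], but the known $n$-letter argument can be shortened. We exchange the outputs one at a time, as Nair and Wang [9] do for less noisy receivers. Put

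$$J_t=I\big(W_2;\,Y[1],\dots,Y[t],Z[t+1],\dots,Z[n]\ \big|\ W_1\big).$$

Let $T$ consist of the $n-1$ outputs common to $J_{t-1}$ and $J_t$. Given $(W_1,T)$, the symbol $X_1[t]$ is constant and $X[t]$ is a function of $W_2$. By memorylessness, $(Y[t],Z[t])$ is still the channel's response to $X[t]$. So (A) gives

$$I(W_2;Z[t]\mid W_1,T)\le I(W_2;Y[t]\mid W_1,T).$$

Adding $I(W_2;T\mid W_1)$ gives $J_{t-1}\le J_t$. By Fano's inequality,

$$n(R_1+R_2)-o(n)\le I(W_1;Y^n)+J_0\le I(W_1;Y^n)+J_n=I(W;Y^n).$$

This is the third bound in (3), and the first two need no hypothesis. The rest of Section 3 now proves [1, Theorem 2]. It also gives a second short converse for the main theorem without Csiszár's identity, though it yields no decoder for both messages.

**The relay's codeword must be drawn at random.** The achievability proof in [1] takes the symbol $X_c$ to be a function of $(X_1,X_2)$, which does not give all of (1). If $X_1,X_2$ have one-letter alphabets and $Y=Z=X_c$ is a bit, that choice gives only $(0,0)$, whereas (1) is $R_1+R_2\le1$. Section 4 covers every law in the theorem.

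**The Gaussian statements of [1].** Theorems 4 and 5 of [1] are not special cases of the theorem above, because they test (A) and (B) only on a subfamily of Gaussian inputs. As stated, they are false. With unit powers and unit complex Gaussian noises, take

$$Y=X_1+X_2+N_1,\qquad Z=3X_1+X_c+N_2 .$$

Conditions (14) and (20) of [1] become $|\beta_{2c}|^2\le1$ and $2\le|3+\beta_{1c}|^2+|\beta_{2c}|^2$. Both hold whenever $|\beta_{1c}|,|\beta_{2c}|\le1$. The claimed bound (16c) is then $R_1+R_2\le\log_23$.

Now let source 2 be silent, and let source 1 and the relay send $W_1$ and $W_2$ with independent Gaussian codebooks. Receiver 1 decodes $W_1$ at any rate below 1. So does receiver 2, since $\log_2(1+9/2)>1$. It then subtracts $3X_1$ and decodes $W_2$ at any rate below 1. The sum rate approaches $2>\log_23$.

## References

1. S. Rini, D. Tuninetti, N. Devroye and A. Goldsmith, "The capacity of the interference channel with a cognitive relay in very strong interference," arXiv:1102.3227, 2011.
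2. S. Rini, D. Tuninetti, N. Devroye and A. Goldsmith, "On the capacity of the interference channel with a cognitive relay," *IEEE Trans. Inf. Theory* 60, 2014; arXiv:1107.4600.
3. M. H. M. Costa and A. El Gamal, "The capacity region of the discrete memoryless interference channel with strong interference," *IEEE Trans. Inf. Theory* 33, 1987.
4. R. K. Farsani, "Fundamental limits of communications in interference networks, Part III: Information flow in strong interference regime," arXiv:1207.3035, 2012.
5. H. Sato, "The capacity of the Gaussian interference channel under strong interference," *IEEE Trans. Inf. Theory* 27, 1981.
6. M. Vaezi, "The capacity of more capable cognitive interference channels," arXiv:1207.2094, 2012.
7. D. Blackwell, "Equivalent comparisons of experiments," *Ann. Math. Statist.* 24, 1953.
8. C. E. Shannon, "Certain results in coding theory for noisy channels," *Information and Control* 1, 1957.
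9. C. Nair and Z. V. Wang, "The capacity region of a class of broadcast channels with a sequence of less noisy receivers," arXiv:1001.1799, 2010.
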